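\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the exponential estimates for plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinh, Nguy\^en and Sibony that
$\ddc(uS)$ is locally moderate whenever $S$ is a locally moderate positive
closed current and $u$ is a H\"older continuous $S$-p.s.h.\ function.
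The function $u$ is neither extended nor regularized. We use only its
oscillation on small balls.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32U05, 32U40, 32W20.

\section{Introduction}

In this note we give a new proof, in full generality, of the main theorem of
Dinh-Nguy\^en-Sibony \cite[Theorem 1.1]{DNS}. Their result extends the
exponential estimates of H\"ormander and Skoda from the Lebesgue measure to
Monge-Amp\`ere measures with H\"older continuous potentials. Our proof
consists of two integrations by parts and a covering by balls of equal radius.

We begin with the terminology of \cite{DNS}. Throughout, $X$ is a complex
manifold of dimension $k$ with a hermitian form $\omega$, and p.s.h.\ stands
for plurisubharmonic. A positive measure $\mu$ on $X$ is {\it locally
moderate} if, given an open set $U$, a compact set $K\subset U$ and a family
$\Fc$ of p.s.h.\ functions on $U$ which is compact in $L^1_{loc}$, one has
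$$\sup_{\varphi\in\Fc}\int_K e^{-\alpha\varphi}d\mu<\infty
\quad\mbox{for some }\alpha>0.$$
The same term is applied to a positive closed $(p,p)$-current $S$ when its
trace measure $\sigma_S:=S\wedge\omega^{k-p}$ has this property. Any two
hermitian forms give locally comparable trace measures, so the choice of
$\omega$ is immaterial.

A real continuous function $u$, defined only on $\supp(S)$, is called
{\it $S$-p.s.h.} when $\ddc(uS)\geq 0$. The basic example is a continuous
local potential of a positive closed $(1,1)$-current $R$. In that case
$\ddc(uS)$ is by definition $R\wedge S$, see \cite[Chapter III]{Demailly}.

\begin{theorem}[Dinh-Nguy\^en-Sibony] \label{th_main}
Suppose that the positive closed $(p,p)$-current $S$ on $X$ is locally
moderate. Then so is $\ddc(uS)$, for every H\"older continuous $S$-p.s.h.\
function $u$. In particular, so is $R\wedge S$, for every positive closed
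$(1,1)$-current $R$ whose local potentials are H\"older continuous.
\end{theorem}

The Lebesgue measure is locally moderate \cite{Hormander,Skoda}, and the Green
$(1,1)$-current of an endomorphism of $\P^k$ has H\"older continuous local
potentials \cite{Sibony}. Starting from $S=1$ and applying the theorem
repeatedly, one recovers the following statement from \cite{DNS}.

\begin{corollary}
If $u_1,\ldots,u_p$ are H\"older continuous p.s.h.\ functions, the current
$\ddc u_1\wedge\ldots\wedge\ddc u_p$ is locally moderate. The same holds for
the Green currents and the Green measure of a holomorphic endomorphism of
$\P^k$ of algebraic degree at least $2$.
\end{corollary}

This corollary is the starting point in \cite{DNS} for the decay of
correlations, the central limit theorem and the large deviations theorem.

Let us recall the earlier proofs. In \cite{DNS}, the function $u$ is extended
from $\supp(S)$ to a ball, modified so as to be smooth near the boundary, and
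split as $u_\epsilon+(u-u_\epsilon)$ by convolution. A four-term integration
by parts formula is then applied twice to differences of truncated p.s.h.\
functions. The refinements for Monge-Amp\`ere measures in \cite{AK,TY} follow
the same scheme. On compact K\"ahler manifolds the boundary terms disappear,
and Dinh-Sibony \cite{DS} and Dinh-Nguy\^en \cite{DN} obtained global
counterparts of the theorem through H\"older continuous super-potentials. The
argument in \cite{DN} again rests on the splitting of $u$, as does its local
version for Monge-Amp\`ere measures in \cite{Nguyen}.

We use none of these operations on $u$. To measure a sublevel set of a smooth
p.s.h.\ function $\psi\geq0$, we test $\ddc(uS)$ against a convex function of
$$\psi+r^{-2}\|z-a\|^2.$$
The test function is supported where $\psi$ is small {\it and} $z$ is close
to $a$. On such a set $u$ is almost constant, and a constant contributes
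nothing because $S$ is closed. It then suffices to sum over the centers $a$.

The ingredients are classical. The estimate on one ball is a smoothed form of
the Lelong-Jensen formula \cite[Chapter III]{Demailly}, and is close to an
inequality of B\l ocki \cite{Blocki}. For $\psi=0$ it is a rescaled
Chern-Levine-Nirenberg inequality, which Terzi-Yazici \cite{TY} applied to
sublevel sets lying in a single small ball. The idea of balancing two errors
at a scale exponentially small in the level comes from \cite{DNS}. What seems
to be new is the use of the above weights together with a covering.

\section{Sublevel sets and moderate currents}

This section contains the proof of Theorem \ref{th_main}. We first work in
$\C^k$ with $\omega:=\ddc\|z\|^2$. Write $B(a,r)$ for the open ball of center
$a$ and radius $r$, and $B_r:=B(0,r)$. Let $S$ be any positive closed
$(k-1,k-1)$-current on $B_5$, and let $u$ be an $S$-p.s.h.\ function such that
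$$|u(x)-u(y)|\leq A\|x-y\|^\nu\quad\mbox{for } x,y\in\supp(S),$$
where $A>0$ and $0<\nu\leq1$. Then $\mu:=\ddc(uS)$ is a positive measure
carried by $\supp(S)$. The sign $\lesssim$ means an inequality up to a factor
depending only on $k$ and on the number $\alpha$ introduced below.

\begin{lemma} \label{lemma_balls}
For every smooth p.s.h.\ function $\psi\geq0$ on $B_4$ and every $0<r\leq1$,
$$\mu\big(B_1\cap\{\psi\leq1\}\big)\lesssim
Ar^\nu\int_{B_3\cap\{\psi<3\}}(\ddc\psi+r^{-2}\omega)\wedge S.$$
\end{lemma}

\proof
Fix $a\in B_1\cap\supp(S)$ and set
$$\phi:=\psi+r^{-2}\|z-a\|^2,\qquad h:=\max(3-\phi,0)^3,\qquad
D_a:=B(a,2r)\cap\{\psi<3\}.$$
The function $h$ is of class $\Cc^2$ with compact support in
$B(a,2r)\subset B_3$, and $h\geq1$ on $B(a,r)\cap\{\psi\leq1\}$. The form
$\ddc h$ vanishes outside $\{\phi<3\}\subset D_a$. On $\{\phi<3\}$ we have
$$-\ddc h=3(3-\phi)^2\ddc\phi-6(3-\phi)\,d\phi\wedge\dc\phi\leq27\,\ddc\phi.$$
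Put $m:=u(a)+2Ar^\nu$, so that $0\leq m-u\leq4Ar^\nu$ on
$B(a,2r)\cap\supp(S)$. Since $S$ is closed, $\int\ddc h\wedge S=0$. Therefore
\begin{align*}
\mu\big(B(a,r)\cap\{\psi\leq1\}\big)
&\leq\int h\,d\mu=\int u\,\ddc h\wedge S=\int(m-u)(-\ddc h)\wedge S\\
&\leq108\,Ar^\nu\int_{D_a}(\ddc\psi+r^{-2}\omega)\wedge S.
\end{align*}

Now let $a$ run through a maximal subset of $B_1\cap\supp(S)$ whose points are
at mutual distance at least $r$. The balls $B(a,r)$ cover $B_1\cap\supp(S)$.
The balls $B(a,r/2)$ are disjoint, so by comparing volumes, no point lies in
more than $5^{2k}$ of the sets $D_a$. Summing over $a$ gives the lemma.
\endproof

\begin{proposition} \label{prop_tail}
For every p.s.h.\ function $\varphi\leq0$ on $B_5$ and all $\alpha>0$,
$M\geq0$,
$$\mu\big(B_1\cap\{\varphi<-M\}\big)\lesssim AI\,e^{-\alpha\nu M/2},
\quad\mbox{where}\quad I:=\int_{B_4}e^{-\alpha\varphi}d\sigma_S.$$
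\end{proposition}

\proof
Convolution gives smooth p.s.h.\ functions $\varphi_j\leq0$ on $B_4$ which
decrease to $\varphi$. The sets $\{\varphi_j<-M\}$ increase to
$\{\varphi<-M\}$, and $e^{-\alpha\varphi_j}\leq e^{-\alpha\varphi}$. So it is
enough to treat a smooth p.s.h.\ function $\varphi\leq0$ on $B_4$.

We apply Lemma \ref{lemma_balls} with
$$\psi:=\log(1+e^{\varphi+M})\qquad\mbox{and}\qquad r:=e^{-\alpha M/2}.$$
The function $\psi$ is p.s.h.\ because $\log(1+e^t)$ is convex and increasing,
and $\psi\leq1$ on $\{\varphi<-M\}$. Thus we only need to bound the integral
in the lemma by a constant times $I$. Both of its terms are controlled by the
inequalities
$$\varphi\leq\psi-M\leq\log2.$$
First, $\varphi<3-M$ on $\{\psi<3\}$, whence
$$r^{-2}\int_{B_3\cap\{\psi<3\}}\omega\wedge S
\leq e^{\alpha M}e^{\alpha(3-M)}I=e^{3\alpha}I.$$
Second, $|\psi-M|\leq1+|\varphi|\lesssim e^{-\alpha\varphi}$. Fix a smooth
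function $\chi\geq0$ with compact support in $B_4$ and equal to $1$ on $B_3$.
As $S$ is closed, Stokes' formula yields
$$\int_{B_3}\ddc\psi\wedge S\leq\int\chi\,\ddc\psi\wedge S
=\int(\psi-M)\,\ddc\chi\wedge S\lesssim I.$$
The proposition follows.
\endproof

\noindent
{\bf End of the proof of Theorem \ref{th_main}.}
We may assume $p<k$, since otherwise $\ddc(uS)=0$. Let $U$, $K$ and $\Fc$ be
as in the definition of a locally moderate measure. Cover $K$ by finitely many
coordinate balls $B_1$ such that $\overline B_5\subset U$ and $u$ satisfies a
H\"older inequality on $B_5\cap\supp(S)$. It suffices to work in one such
chart, with $\omega=\ddc\|z\|^2$.

Replacing $S$ by $S\wedge\omega^{k-p-1}$ changes neither the trace measure of
$S$ nor that of $\ddc(uS)$. We are then in the above setting, and the second
trace measure is $\mu$. The compact family $\Fc$ is uniformly bounded above on
$B_5$, so after subtracting a common constant we have $\varphi\leq0$ there for
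all $\varphi\in\Fc$. Since $S$ is locally moderate, there is an $\alpha>0$ for
which $I$ is bounded uniformly in $\varphi\in\Fc$. For
$0<\beta<\alpha\nu/2$, Proposition \ref{prop_tail} shows that
$$\int_{B_1}e^{-\beta\varphi}d\mu=\mu(B_1)+
\beta\int_0^\infty e^{\beta M}\mu\big(B_1\cap\{\varphi<-M\}\big)\,dM$$
is also bounded uniformly in $\varphi\in\Fc$. Hence $\ddc(uS)$ is locally
moderate. The assertion on $R\wedge S$ is the case where $u$ is a local
potential of $R$.
\hfill$\square$

\begin{remark} \rm
The factor $\nu/2$ in Proposition \ref{prop_tail} cannot be increased. Take
$k=1$, $S=1$, $u=|z|^\nu$ and $\varphi=\log(|z|/5)$, as in an example of
\cite{AK}. Then $I$ is finite for every $\alpha<2$, while
$\mu\{\varphi<-M\}$ is a positive constant times $e^{-\nu M}$. The proof in
\cite{DNS} gives the factor $\nu/3$, but that method also reaches $\nu/2$ if
one uses the bound $\|u_\epsilon\|_{\Cc^2}=O(\epsilon^{\nu-2})$ as in
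\cite{AK}. For the particular measures $(\ddc u)^k$ with $k\geq2$, the
exponent found in \cite{AK} is better than the one obtained by iterating the
proposition.
\end{remark}

\begin{remark} \rm
The H\"older condition served only to bound $|u-u(a)|$ on $B(a,2r)$. If $u$
has an arbitrary increasing modulus of continuity $\tau$ on $\supp(S)$, the
same proof with $m:=u(a)+\tau(2r)$ gives
$$\mu\big(B_1\cap\{\varphi<-M\}\big)\lesssim
\tau\big(2e^{-\alpha M/2}\big)\int_{B_4}e^{-\alpha\varphi}d\sigma_S.$$
\end{remark}

\end{document}
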